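\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill\rule{6pt}{7pt}\bigskip}

\title{The fundamental group of an abelian cover\\
without negative branch components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf R\'esum\'e.} On d\'etermine le groupe fondamental de tout
rev\^etement ab\'elien lisse d'une vari\'et\'e k\"ahl\'erienne compacte
dont les composantes de branchement sont d'auto-intersection positive
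ou nulle. La preuve repose sur un th\'eor\`eme de Lefschetz en
auto-intersection nulle, qui r\'epond \`a une question de Campana.

{\bf Abstract.} We determine $\pi_1(Y)$ for every smooth abelian cover
$f:Y\to X$ of a compact K\"ahler manifold whose branch components have
non-negative self-intersection, for instance are nef. If $f$ is totally
ramified and no component is a fibre of a map to a curve, then
$\pi_1(Y)$ is an explicit extension of $\pi_1(X)$ by a finite abelian
group, not always central. Fibres contribute orbifold groups of curves.
If negative components are allowed, the Chern classes of the building
data no longer determine $\pi_1(Y)$. The proof rests on a Lefschetz
theorem in self-intersection zero, which answers a question of Campana.

\section{Introduction.}

Our starting point is a theorem of Pardini and Tovena \cite{PT}, which
extends an earlier one of Catanese and Tovena \cite{CT}. It concerns a
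totally ramified abelian cover $f:Y\to X$ of smooth projective varieties
of dimension $n\geq2$, whose branch divisor $D$ has ample and flexible
components $D_1,\dots,D_k$. It gives a central extension
\begin{equation}\label{ext}
0\longrightarrow K\longrightarrow\pi_1(Y)\longrightarrow\pi_1(X)
\longrightarrow1
\end{equation}
with $K$ finite, and expresses $K$ and the class of (\ref{ext}) by means
of the Chern classes of the building data.

The hypothesis serves to make the loops around the $D_j$ central in
$\pi_1(X\setminus D)$. By Nori's weak Lefschetz theorem \cite{No},
positive self-intersection is enough for this (see the survey
\cite{Li}). In self-intersection zero the statement is false, as
products of curves show. To our knowledge only special configurations
have been treated in that case, such as unions of members of a pencil
(see e.g.\ \cite{CE}).

Here we compute $\pi_1(Y)$ assuming only that $X$ is compact K\"ahler and
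\begin{equation}\label{hyp}
D_j^2\cdot\omega_j^{n-2}\geq0\quad\mbox{for some K\"ahler class }
\omega_j,\qquad j=1,\dots,k.
\end{equation}
This holds for nef components and for flexible ones. In particular it
holds for every smooth abelian cover of a torus or of a flag variety.
The main result is Thm.~\ref{main}, which also applies to the smooth
locus of certain singular covers. If no $D_j$ supports a fibre of a map
to a curve, we obtain an extension (\ref{ext}) with $K$ finite abelian,
and we compute $K$ and the class; the extension need not be central. In
general $\pi_1(Y)$ is an explicit quotient of a fibre product, formed
from the group of a torus bundle over $X$ and from orbifold groups of
curves. A numerical inequality tells exactly when $\ker f_*$ is finite.

The bound (\ref{hyp}) is optimal. With no hypothesis, the formula of
\cite{PT} still computes a canonical quotient of $\pi_1(Y)$
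(Prop.~\ref{quot}). But Thm.~\ref{main} fails for $(-1)$-curves, and two
smooth covers with the same cohomological data can have a trivial and an
infinite fundamental group (Rem.~\ref{sharp}).

The key step is Thm.~\ref{lef}: if a component $C$ of a simple normal
crossing divisor satisfies (\ref{hyp}) and is not a fibre, then the loops
near $C$ form a subgroup of index at most $2$ in the fundamental group
of the complement. Campana asked (see \cite{Di}) whether a smooth curve
$C$ with $C^2=0$ on a compact K\"ahler surface must be a fibre when the
image of $\pi_1(C)$ has infinite index. He proved this when the normal
bundle is torsion \cite{Cam}. Dingoyan \cite{Di} proved it when the
associated covering has a finite cover that is Galois over the surface,
or has a proper Green function. Cor.~\ref{campana} gives a positive
answer in general. The case of finite index is close to Totaro's theorem
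on three disjoint divisors \cite{To}.

Following Dingoyan, we use the Hodge index inequality on a covering of
infinite volume to solve $dd^cu=[C]$. We then study the foliation defined
by $u$, in the spirit of Gromov and of Napier and Ramachandran (see
\cite{NR}). The new point is a sharp energy bound for $u$, proved with
the truncation method of \cite{BG}. It needs no Green function, and it is
unchanged when the metric is enlarged away from $C$. Enlarging the metric
indefinitely forces the different branches of $u$ to define the same
foliation.

\section{Abelian covers and torus bundles.}\label{sec2}

Let $X$ be a connected complex manifold and let $D=D_1+\dots+D_k$ be a
reduced divisor with irreducible components $D_j$. We set
$$U=X\setminus D,\qquad\Gamma=\pi_1(X),\qquad\Pi=\pi_1(U),\qquad
V=\ker(\Pi\to\Gamma).$$
The group $V$ is the normal closure of meridians $\gamma_j$ of the $D_j$.
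Let $\tilde X$ be the universal covering, let $S_j$ be the set of
irreducible components of the inverse image $\tilde D_j$ of $D_j$, and
put $S=\bigsqcup S_j$. Intersection numbers define a map
$\rho:\pi_2(X)=H_2(\tilde X,\Z)\to\Z[S]$. As
$V=\pi_1(\tilde X\setminus\tilde D)$, the homology sequence of the pair
$(\tilde X,\tilde X\setminus\tilde D)$ gives an isomorphism of
$\Gamma$-modules
\begin{equation}\label{Vab}
V/[V,V]\cong\Z[S]/\im\rho,
\end{equation}
which sends a meridian of $s\in S$ to $s$.

A {\em labelling} is a finite $\Gamma$-set $I$ together with a
factorization $S\to I\to\{1,\dots,k\}$ of the natural map into
equivariant surjections. We write $e_i$ for the basis of $\Z[I]$ and
$\rho_I:\pi_2(X)\to\Z[I]$ for the map induced by $\rho$. For $i\in I$,
the components with label $i$ form a divisor on $\tilde X$, and so define
a $\C^*$-bundle. The group $\Gamma$ acts on the fibre product of these
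bundles. The quotient is a bundle $P_I\to X$ with fibre $(\C^*)^I$, and
the canonical sections give a section $\sigma:U\to P_I$.

The subscript $0$ will stand for the labelling $\{1,\dots,k\}$. Thus
$P_0$ is the product of the $\C^*$-bundles of the ${\cal O}_X(D_j)$.
Multiplication gives a map $P_I\to P_0$ which respects the sections.

\begin{Lemma}\label{torus}
There is an exact sequence
$\pi_2(X)\stackrel{\rho_I}{\to}\Z[I]\to\pi_1(P_I)\to\Gamma\to1$.
The map $\sigma_*:\Pi\to\pi_1(P_I)$ is onto, and on $V$ it is induced by
(\ref{Vab}) and $S\to I$. The kernel of $\Pi\to\pi_1(P_0)$ is $[\Pi,V]$.
\end{Lemma}

{\sc Proof.} This is the homotopy sequence of $P_I$, whose boundary map
is, up to sign, evaluation of the Chern classes on $\tilde X$. The
section sends a meridian of a component with label $i$ to $e_i$. This
describes $\sigma_*$ on $V$ and shows that it is onto. Taking
$\Gamma$-coinvariants in (\ref{Vab}) gives $V/[\Pi,V]=\Z^k/\im\rho_0$,
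whence the last assertion.\qed

Now let $X$ be compact and let $f:Y\to X$ be a finite Galois cover with
abelian group $G$ and branch divisor $D$. We assume $Y$ normal and
connected, and we denote by $Y^0$ its smooth locus. If $Y$ is smooth,
then $D$ has simple normal crossings (\cite{Pa}, Prop.~3.1). Let
$g_j\in G$ be the monodromy of $\gamma_j$ and $m_j$ its order. For
$i\in I$ lying over $j$ we put $g_i=g_j$ and $m_i=m_j$.

We assume that $f$ is {\em totally ramified}, that is, the $g_j$ generate
$G$. One reduces to this case by replacing $X$ with its unramified cover
$Y/\langle g_1,\dots,g_k\rangle$, which preserves the positivity
hypotheses made later. By van Kampen's theorem,
\begin{equation}\label{piY}
\pi_1(Y^0)=\ker(\Pi\to G)/{\cal N},
\end{equation}
where ${\cal N}$ is the normal closure in $\Pi$ of the $\gamma_j^{m_j}$.

Write $f_*{\cal O}_Y=\bigoplus_\chi L_\chi^{-1}$ for the decomposition
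into eigensheaves. Let $\Lambda_I$ be the kernel of $\Z[I]\to G$,
$e_i\mapsto g_i$. The dual lattice $\Lambda_0^\vee$ consists of the
$x\in{\bf Q}^k$ for which $g_j\mapsto\exp(2\pi\sqrt{-1}\,x_j)$ defines a
character $\chi_x$ of $G$. For such an $x$ consider the sheaf of
meromorphic eigenfunctions
$${\cal A}_x=L_{\chi_x}^{-1}\Bigl(-\sum_j\lfloor x_j\rfloor D_j\Bigr).$$
A local generator of ${\cal A}_x$ has divisor $f^*(\sum x_jD_j)$ on $Y$.
It suffices to check this at a general point of $D_j$, where $f$ is
$z\mapsto z^{m_j}$. Hence multiplication of functions gives isomorphisms
${\cal A}_x\otimes{\cal A}_y\cong{\cal A}_{x+y}$, and
$$Q_0={\rm Spec}_X\bigoplus_{x\in\Lambda_0^\vee}{\cal A}_x$$
is a principal bundle with group $\Lambda_0\otimes\C^*$. The inclusion
$\Z^k\subset\Lambda_0^\vee$ makes $Q_0$ an unramified $G$-cover of $P_0$.
Evaluation of functions is a $G$-equivariant map $f^{-1}(U)\to Q_0$ lying
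over $\sigma$. So $f^{-1}(U)\to U$ is the pull-back of $Q_0\to P_0$.

For any labelling put $Q_I=Q_0\times_{P_0}P_I$. This is a bundle over $X$
whose fibre is a torus with fundamental group $\Lambda_I$. Let
$\kappa_I\in H^2(X,\Lambda_I)$ be its Euler class, that is, the
obstruction to a section, in cohomology with local coefficients. The
class $\kappa_0$ is characterized by
\begin{equation}\label{kappa}
\langle\kappa_0,x\rangle=c_1(L_{\chi_x})+\sum_j\lfloor x_j\rfloor[D_j]
\qquad\forall\,x\in\Lambda_0^\vee.
\end{equation}

\begin{Proposition}\label{quot}
For every labelling $I$, the group $\pi_1(Y^0)$ maps onto
${\cal E}_I=\pi_1(Q_I)/\langle m_ie_i\rangle_{i\in I}$, and the kernel is
the image of $\ker(\sigma_*:\Pi\to\pi_1(P_I))$. The group ${\cal E}_I$ is
an extension of $\Gamma$ by the finite $\Gamma$-module
$$K_I=\ker\Bigl(\bigoplus_{i\in I}\Z/m_i\Z\to G\Bigr)\Big/\im\rho_I,$$
and its class in $H^2(\Gamma,K_I)\subseteq H^2(X,K_I)$ is the image of
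$\kappa_I$.
\end{Proposition}

{\sc Proof.} We have $\ker(\Pi\to G)=\sigma_*^{-1}(\pi_1(Q_I))$ and
$\sigma_*({\cal N})=\langle m_ie_i\rangle$. So everything but the last
assertion follows from (\ref{piY}) and Lemma \ref{torus}.

Triangulate $X$ and choose a section of $Q_I$ over the $1$-skeleton.
After collapsing a maximal tree, each edge $(r,s)$ gives an element of
$\Gamma$ and a lifting $b_{rs}\in{\cal E}_I$ of it. The image in
$H^2(X,K_I)$ of the class of the extension is represented by the cocycle
$b_{rs}b_{st}b_{rt}^{-1}$. This is the class of the section over the
boundary of the triangle $(r,s,t)$, that is, the image of the obstruction
cocycle.\qed

The extension ${\cal E}_0$ is central, and it is the one found in
\cite{PT}. Indeed $K_0$ is their group $K$, by Poincar\'e duality on
$\tilde X$. Moreover, write the homomorphism $x\mapsto{\cal A}_x^{-1}$ as
$\sum_lc_l\otimes M_l\in\Lambda_0\otimes{\rm Pic}(X)$. Then
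$D_j\equiv\sum_lc_{jl}M_l$, and $\kappa_0=\sum_lc_l\otimes c_1(M_l)$ maps
to the class $\xi$ that they attach to this decomposition.

\section{A Lefschetz theorem in self-intersection zero.}

We normalize $d^c$ so that $dd^c\log|z|$ is the current of integration on
$z=0$. The symbol $[C]$ denotes both the current and the class of a
divisor $C$. Two lemmas are needed for the theorem.

\begin{Lemma}\label{pot}
Let $(\Omega,\omega)$ be a connected complete K\"ahler manifold of
dimension $n\geq2$ and infinite volume. Let $C\subset\Omega$ be a compact
smooth hypersurface with $\int_Cc_1({\cal O}(C))\wedge\omega^{n-2}\geq0$.
Then there is a real function $u\in L^1_{\rm loc}(\Omega)$ such that
$dd^cu=[C]$ and, for every continuous $\psi\geq0$ on $\R$,
\begin{equation}\label{energy}
\int_{\Omega\setminus C}\psi(u)\,du\wedge d^cu\wedge\omega^{n-1}\;\leq\;
\int_C\omega^{n-1}\cdot\int_\R\psi(t)\,dt.
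\end{equation}
\end{Lemma}

{\sc Proof.} Let $\ell$ be the logarithm of the norm of the canonical
section of ${\cal O}(C)$, for a metric chosen so that $\ell$ has compact
support. Then $dd^c\ell=[C]-\theta$, where $\theta$ is smooth with compact
support and $\int\theta^2\wedge\omega^{n-2}\geq0$.

For a real $(1,1)$-form $\alpha$ write
$\alpha\wedge\omega^{n-1}=(\tr\alpha)\,\omega^n$, and put
$\Box=\tr dd^c$, a multiple of the Laplacian. By completeness, $\Box$ is
essentially self-adjoint on $C_c^\infty$ \cite{St}. Its closure is
non-positive and has domain contained in $W^{1,2}$. Its kernel consists
of constants, so it is zero because the volume is infinite. By the
spectral theorem, $\varepsilon(\Box-\varepsilon)^{-1}\to0$ strongly as
$\varepsilon\to0^+$.

\medskip
{\sc Step I:} approximate solutions. Set
$$v_\varepsilon=(\Box-\varepsilon)^{-1}(\tr\theta+\varepsilon\ell),
\qquad u_\varepsilon=\ell+v_\varepsilon.$$
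Then $\Box v_\varepsilon-\tr\theta=\varepsilon u_\varepsilon$ tends to $0$
in $L^2$. Since $\ell\in L^p$ for all finite $p$, the function
$v_\varepsilon$ is $C^1$; it is smooth off $C$.

If $|\alpha|^2$ is the sum of the squares of the eigenvalues of $\alpha$,
then
$$n(n-1)\,\alpha^2\wedge\omega^{n-2}=
\bigl(n^2(\tr\alpha)^2-|\alpha|^2\bigr)\,\omega^n.$$
For $v\in C_c^\infty$ and $\alpha=dd^cv-\theta$, Stokes' theorem gives
$\int\alpha^2\wedge\omega^{n-2}=\int\theta^2\wedge\omega^{n-2}\geq0$.
Therefore
$$\|dd^cv-\theta\|_{L^2}\leq n\,\|\Box v-\tr\theta\|_{L^2}.$$
By density this holds on the whole domain of $\Box$. Applying it to
$v_\varepsilon$, we get $dd^cu_\varepsilon\to[C]$ as currents.

\medskip
{\sc Step II:} each $u_\varepsilon$ satisfies (\ref{energy}). By monotone
convergence we may assume that $\psi$ has compact support. Put
$\tau(t)=\int_0^t\psi$. The function $\tau(u_\varepsilon)$ is in
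$W^{1,2}(\Omega)$ and equals $\tau(-\infty)$ near $C$. By completeness it
may be used as a test function in the equation
$dd^cu_\varepsilon\wedge\omega^{n-1}=[C]\wedge\omega^{n-1}+
\varepsilon u_\varepsilon\omega^n$. This yields
$$\int\psi(u_\varepsilon)\,du_\varepsilon\wedge d^cu_\varepsilon\wedge
\omega^{n-1}=-\tau(-\infty)\int_C\omega^{n-1}
-\varepsilon\int u_\varepsilon\tau(u_\varepsilon)\,\omega^n.$$
The claim follows, since $t\tau(t)\geq0$ and $-\tau(-\infty)\leq\int\psi$.

\medskip
{\sc Step III:} passage to the limit. Fix a ball $B\subset\Omega$. Let
$c_\varepsilon$ be a median of $u_\varepsilon$ on $B$ and put
$w_\varepsilon=u_\varepsilon-c_\varepsilon$. The family of inequalities
(\ref{energy}) is unchanged when a constant is added to $u$, so it holds
for $w_\varepsilon$. Let $a=(n-1)/2n$ and
$$g_\varepsilon={\rm sign}(w_\varepsilon)
\bigl((1+|w_\varepsilon|)^a-1\bigr).$$
The function $\psi(t)=(1+|t|)^{2a-2}$ is integrable, so (\ref{energy})
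bounds $dg_\varepsilon$ in $L^2$. As $g_\varepsilon$ has median $0$ on
$B$, the Poincar\'e and Sobolev inequalities bound $g_\varepsilon$ in
$L^{2n/(n-1)}_{\rm loc}$. This means that $w_\varepsilon$ is bounded in
$L^1_{\rm loc}$.

Now $\Box(w_\varepsilon-\ell)=\Box v_\varepsilon$ is bounded in $L^2$. By
interior elliptic estimates, $w_\varepsilon-\ell$ is bounded in
$W^{2,2}_{\rm loc}$. Hence, along a sequence $\varepsilon\to0$, the
$w_\varepsilon$ converge to a function $u$ in $L^1_{\rm loc}$, and almost
everywhere together with their differentials. Step I gives $dd^cu=[C]$,
and Fatou's lemma gives (\ref{energy}).\qed

In the rest of this section $\bar X$ is a connected compact K\"ahler
manifold of dimension $n\geq2$, $\Delta=\sum\Delta_i$ is a simple normal
crossing divisor and $U=\bar X\setminus\Delta$. We choose tubular
neighbourhoods $T_i$ of the $\Delta_i$ such that $T_i\cap U$ is a bundle
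of punctured discs over $\Delta_i\setminus\bigcup_{l\neq i}\Delta_l$.
This bundle is oriented, so the meridian of $\Delta_i$ is central in
$\pi_1(T_i\cap U)$.

\begin{Lemma}\label{metric}
Let $q:U'\to U$ be a connected covering and $\omega$ a K\"ahler form on
$\bar X$. Then $q$ extends to a local biholomorphism $q:\Omega\to\bar X$,
with $\Omega$ connected and $q^{-1}(U)=U'$, such that:
\begin{itemize}
\item[a)] for $B\subset\bar X$ open, every section of $q$ over $B\cap U$
extends to $B$;
\item[b)] $\Omega$ has a complete K\"ahler form
$\hat\omega\geq\frac12q^*\omega$ cohomologous to $q^*\omega$.
\end{itemize}
\end{Lemma}

{\sc Proof.} Let $\Omega$ be the \'etal\'e space of the sheaf on $\bar X$
which assigns to $B$ the set of sections of $q$ over $B\cap U$. It is
Hausdorff, because $B\cap U$ is connected when $B$ is. It contains $U'$
as a dense open set and it satisfies a).

Let $s_i$ be the canonical section of ${\cal O}(\Delta_i)$. Choose
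$\varphi_i$ smooth on $\bar X\setminus\Delta_i$, zero outside a compact
subset of $T_i$, and equal to $-\log(-\log\|s_i\|)$ near $\Delta_i$. A
direct computation gives
$dd^c\varphi_i\geq d\varphi_i\wedge d^c\varphi_i-c\,\omega$ for some
constant $c$. Define $\hat\varphi_i$ to be $\varphi_i\circ q$ on the
components of $q^{-1}(T_i)$ that do not meet $q^{-1}(\Delta_i)$, and $0$
elsewhere. This is a smooth function on $\Omega$. For small $\eta>0$,
$$\hat\omega:=q^*\omega+\eta\sum_idd^c\hat\varphi_i\;\geq\;
\tfrac12q^*\omega+\eta\sum_id\hat\varphi_i\wedge d^c\hat\varphi_i.$$

It remains to show that a path of finite $\hat\omega$-length converges.
Its projection converges to a point $x\in\bar X$, and the $\hat\varphi_i$
are bounded on it. If $x\in\Delta_i$, the path therefore ends in a
component of $q^{-1}(T_i)$ that meets $q^{-1}(\Delta_i)$. In this
component the meridian of $\Delta_i$ has one closed lifting. Since it is
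central, all its liftings there are closed. Now let $B$ be a small
polydisc around $x$. These meridians generate $\pi_1(B\cap U)$, so the
component of $q^{-1}(B)$ in which the path ends has a single sheet over
$B\cap U$. By a) it maps isomorphically onto $B$, and the path
converges.\qed

\begin{Definition}
A prime divisor $C\subset\bar X$ is {\rm non-negative} (resp.\
{\rm positive}) if $C^2\cdot\omega^{n-2}\geq0$ (resp.\ $>0$) for some
K\"ahler class $\omega$. It {\rm is a fibre} if it is the support of a
fibre of a holomorphic map with connected fibres from $\bar X$ onto a
curve.
\end{Definition}

We shall use two known facts.
\begin{itemize}
\item[(H)] On a compact K\"ahler manifold or orbifold the $dd^c$-lemma
holds, and the form $\alpha\cdot\beta\cdot\omega^{n-2}$ has signature
$(1,h^{1,1}-1)$ on $H^{1,1}_\R$ (for Hodge theory on orbifolds see
\cite{Ba}). In particular, two orthogonal classes of non-negative square
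are proportional.
\item[(F)] If a prime divisor $C\subset\bar X$ is the zero set of a
holomorphic function defined in a neighbourhood of $C$, then $C$ is a
fibre (\cite{Di}, section 2).
\end{itemize}

\begin{Theorem}\label{lef}
Let $C$ be a non-negative component of $\Delta$ which is not a fibre. Let
$T$ be its tubular neighbourhood and $H$ the image of $\pi_1(T\cap U)$ in
$\pi_1(U)$. Then:
\begin{itemize}
\item[a)] the index of $H$ is at most $2$;
\item[b)] if the index is $2$, then $[C]^2=0$ in $H^4(\bar X,\R)$, and $C$
meets every other non-negative component of $\Delta$.
\end{itemize}
\end{Theorem}

{\sc Proof.} Assume that the index $d$ is at least $2$, possibly
infinite, and fix $\omega$ with $C^2\cdot\omega^{n-2}\geq0$. Let
$q:U'\to U$ be the covering with group $H$. It has a distinguished
section over $T\cap U$.

\medskip
{\sc Step I:} we construct a pluriharmonic function $u$ on $U'$ whose
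pull-back $u_0$ by this section extends to a solution of $dd^cu_0=[C]$
on $T$.

If $d=\infty$, the manifold $(\Omega,\hat\omega)$ of Lemma \ref{metric}
has infinite volume and contains a distinguished copy $T'$ of $T$. We
apply Lemma \ref{pot} to the copy $C'\subset T'$ of $C$.

If $d<\infty$, put $m=d!$ and give $\bar X$ the orbifold structure of
order $m$ along every $\Delta_i$. The class of $\omega$ contains the
orbifold K\"ahler form $\omega+\eta\sum dd^c\|s_i\|^{2/m}$, for $\eta$
small. The map $q$ extends to an unramified covering of compact K\"ahler
orbifolds $\Omega\to\bar X$, and again $\Omega$ contains a copy $T'$ of
$T$. Write $q^*C=C'+C''$, where $C'\subset T'$ and $C''$ is disjoint from
$T'$. The class $\alpha=[C']-\frac1dq^*[C]$ satisfies
$$\alpha\cdot q^*\omega^{n-1}=0,\qquad
\alpha^2\cdot q^*\omega^{n-2}=(1-1/d)\,C^2\cdot\omega^{n-2}\geq0.$$
By (H) we have $\alpha=0$, and there is a function $u$ with
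\begin{equation}\label{finite}
dd^cu=[C']-\frac1{d-1}[C''].
\end{equation}

\medskip
{\sc Step II:} we describe the foliation defined by $u_0$.

Near any point of $C$ we have $u_0=\log|z|$ for a suitable local equation
$z$ of $C$. We replace $T$ by the small neighbourhood $\{u_0<t_0\}$ of
$C$, with $t_0\ll0$, and shrink $T'$ accordingly. This does not change
$H$. The levels $\Sigma_t=\{u_0=t\}$, $t<t_0$, are circle bundles over
$C$, and $T\setminus C\cong\Sigma_t\times(-\infty,t_0)$. The closed form
$d^cu_0$ has no zeros on $\Sigma_t$. Its leaves are complex hypersurfaces,
given locally by $z={\rm const}$. They are transverse to the other
components of $\Delta$, so each of them meets $U$ in a connected dense
subset of itself.

The group of periods of $d^cu_0$ contains $\Z$. If it were $\frac1l\Z$,
then $\exp\bigl(l(u_0+2\pi\sqrt{-1}\int d^cu_0)\bigr)$ would be a
holomorphic function on $T$ with zero set $C$. This is excluded by (F),
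so the periods are dense in $\R$. Choose a vector field on $\Sigma_t$ on
which $d^cu_0$ equals $1$. Its flow permutes the leaves transitively, and
the periods stabilize each leaf. Hence {\em every leaf is dense in its
level $\Sigma_t$}.

It follows that {\em every pluriharmonic function on $T$ is constant}.
Indeed, it is constant on the leaf through a point where its restriction
to $\Sigma_t$ is maximal. So it is constant on $\Sigma_t$, then on
$\{u_0\leq t\}$ by the maximum principle, and finally on $T$.

\medskip
{\sc Step III:} we show that $u$ is bounded below on
$q^{-1}(T\cap U)\setminus T'$ and that
\begin{equation}\label{wedge}
\partial u\wedge q^*\partial u_0=0\quad\mbox{on }q^{-1}(T\cap U).
\end{equation}

Let $\zeta\geq0$ be smooth with compact support in $(-\infty,t_0)$. Then
$\beta=\zeta(u_0)\,du_0\wedge d^cu_0$, extended by zero, is a smooth
closed semipositive $(1,1)$-form on $\bar X$. It vanishes near $C$.

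Let $d=\infty$. For $M>0$, the K\"ahler form $\hat\omega+Mq^*\beta$ is
complete, has infinite volume and equals $\hat\omega$ near $C'$. Lemma
\ref{pot} gives a potential $u_M$ for this form. The difference $u_M-u$
is pluriharmonic on $\Omega$, hence constant by Step II. So $u$ itself
satisfies (\ref{energy}) for all these forms, and the right-hand side does
not depend on $M$. In particular,
$$(n-1)M\int\frac{du\wedge d^cu\wedge q^*\beta\wedge\hat\omega^{n-2}}
{1+u^2}\;\leq\;\pi\int_{C'}\hat\omega^{n-1}\qquad\forall\,M>0.$$
The integrand is non-negative, so it vanishes. As $\zeta$ is arbitrary,
this proves (\ref{wedge}).

By Stokes' theorem, the integral of $d^cu\wedge\hat\omega^{n-1}$ over any
level of $u$ in $T'$ equals $\int_{C'}\hat\omega^{n-1}$. Thus, if $\psi$
has compact support in $(-\infty,t_0)$, the integral over $T'$ alone
already equals the right-hand side of (\ref{energy}). Hence
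$\psi(u)\,du=0$ on the open set $q^{-1}(T\cap U)\setminus T'$. Since $u$
is real analytic and not constant on $U'$, we get $u\geq t_0$ on this set.

Let $d<\infty$. The lower bound follows from (\ref{finite}) and the
compactness of $\Omega$. The function $g=u+\frac1{d-1}u_0\circ q$ is
pluriharmonic on $q^{-1}(T)\setminus T'$, where $q^*\beta$ has compact
support. By Stokes' theorem, the integral of
$dg\wedge d^cg\wedge q^*(\beta\wedge\omega^{n-2})$ over this set is zero.
Again (\ref{wedge}) follows.

\medskip
{\sc Step IV:} we show that $u$ is an affine function of $u_0\circ q$ on
each component of $q^{-1}(T\cap U)$.

By (\ref{wedge}) we can write $\partial u=h\,q^*\partial u_0$ with $h$
holomorphic. Differentiating gives $dh\wedge q^*\partial u_0=0$. So both
$u$ and $h$ are constant on the lifted leaves. For $x\in T\cap U$
consider the following sum of Dirac masses on $\R$:
$$\nu_x=\sum_{y\in q^{-1}(x)}|h(y)|^2\,\delta_{u(y)}.$$
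For continuous $\psi\geq0$, the function
$x\mapsto\int\psi\,d\nu_x\in[0,\infty]$ is lower semicontinuous, and it is
constant on the trace in $U$ of each leaf. The leaves being dense, it is
constant on each $\Sigma_t\cap U$. For $\psi(t)=(1+t^2)^{-1}$ it is finite
almost everywhere. This is clear if $d<\infty$. If $d=\infty$, it follows
from (\ref{energy}) and $\hat\omega\geq\frac12q^*\omega$.

Therefore, for almost every $t$, the measure $\nu_x$ is locally finite
and independent of $x\in\Sigma_t\cap U$. It has countably many atoms. So
$u$ takes only countably many values on the open subset $\{h\neq0\}$ of
$q^{-1}(\Sigma_t\cap U)$, and it is locally constant there. Since
$$du\wedge q^*du_0=(h-\bar h)\,q^*(\partial u_0\wedge\bar\partial u_0),$$
$h$ is real over almost every level, hence everywhere. Being holomorphic,
$h$ is locally constant, and $u=h\cdot(u_0\circ q)+{\rm const}$ on each
component.

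We have $h\neq0$, because $u$ is not constant. Since $u_0$ is unbounded
below, Step III shows that $h<0$ on every component other than
$T'\cap U'$.

\medskip
{\sc Step V:} conclusion.

Let $\tilde u$ be the pull-back of $u$ to the universal covering of $U$.
Let $\tilde T$ be the component over $T\cap U$ which has stabilizer $H$
and maps to $T'$. For $g\in\pi_1(U)$, Step IV gives a relation
$\tilde u\circ g=h(g)\,\tilde u+c(g)$ on $\tilde T$. By analyticity it
holds everywhere, so $h:\pi_1(U)\to\R^*$ is a homomorphism. It equals $1$
on $H$. It is negative for $g\notin H$, because $g\tilde T$ then maps to
a component other than $T'\cap U'$. Hence $H$ is the kernel of the sign
of $h$, and $d=2$. This proves a).

By Step I we now have $q^*[C]=2[C']=2[C'']$ in cohomology. As $C'$ and
$C''$ are disjoint, $[C]^2=0$. Suppose that a non-negative component
$\Delta_i$ is disjoint from $C$, and take $T$ disjoint from $\Delta_i$.
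By (H) there is a function $w$ on $\bar X$ with
$dd^cw=[C]-c\,[\Delta_i]$. By Step II, $w-u_0$ is constant on $T$, so
$w\circ q-u$ is constant on $U'$. But this function tends to $-\infty$
along $C''$, a contradiction. This proves b).\qed

\begin{Corollary}\label{campana}
Let $C$ be a smooth connected non-negative hypersurface in a compact
K\"ahler manifold $\bar X$. If the image of $\pi_1(C)$ in $\pi_1(\bar X)$
has index greater than $2$, possibly infinite, then $C$ is a fibre.
\end{Corollary}

{\sc Proof.} Take $\Delta=C$. The surjection $\pi_1(U)\to\pi_1(\bar X)$
maps $H$ onto the image of $\pi_1(C)$.\qed

\section{The fundamental group of the complement of the branch locus.}

Here $X=X_1\setminus E$, where $X_1$ is a connected compact K\"ahler
manifold of dimension $n\geq2$ and $E$ is a divisor, possibly empty. We
assume that $D$ is the restriction of a divisor of $X_1$, and we use the
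notation of section \ref{sec2}.

\begin{Definition}\label{nonneg}
We say that $D$ {\rm has no negative components} if there is a
modification $\bar X\to X_1$, which is an isomorphism over $U$, such that
$\bar X$ is a K\"ahler manifold, $\Delta=\bar X\setminus U$ is a simple
normal crossing divisor, and the strict transforms $C_j$ of the $D_j$ are
non-negative.
\end{Definition}

Nothing is required of the other components of $\Delta$. For the branch
divisor of a smooth abelian cover satisfying (\ref{hyp}), one can take
$\bar X=X$.

We fix such an $\bar X$. Let $H_j\subset\Pi$ be the subgroup attached to
$C_j$ as in Thm.~\ref{lef}. It centralizes $\gamma_j$. Its image in
$\Gamma$ is the image of the fundamental group of the smooth locus of
$D_j$, so that
\begin{equation}\label{cosets}
S_j=V\backslash\Pi/H_j.
\end{equation}

Let $p_a:\bar X\to B_a$, $a=1,\dots,r$, be the distinct fibrations having
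some $C_j$ as a fibre. Let $J_a$ be the set of $j$ such that $C_j$ is a
fibre of $p_a$, and let $J_0$ be the set of remaining indices. For
$a=0,\dots,r$, let $V_a$ be the normal closure in $\Pi$ of the $\gamma_j$
with $j\in J_a$. Thus $V=V_0V_1\cdots V_r$.

Let $a\geq1$. For $j\in J_a$ write $p_a^*(b_j)=\mu_jC_j$. For
$b\in p_a(U)$ let $\mu(b)$ be the greatest common divisor of the
multiplicities of the components of $p_a^*(b)$ that meet $U$. We denote
by $\Pi_a$ the orbifold fundamental group of the punctured curve $p_a(U)$
with weights $\mu(b)$. It is a free product of cyclic groups. Let
$\delta_j\in\Pi_a$ be a loop around $b_j$, let $W_a$ be the normal closure
of the $\delta_j^{\mu_j}$ for $j\in J_a$, and put
$\bar\Pi_a=\Pi_a/[\Pi_a,W_a]$.

\begin{Lemma}\label{comm}
\begin{itemize}
\item[a)] For $a\geq1$, $p_a$ induces a surjection $p_{a*}:\Pi\to\Pi_a$.
Call its kernel $N_a$. For $j\in J_a$ and a suitable choice of
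$\delta_j$, we have $H_j=p_{a*}^{-1}\langle\delta_j\rangle$ and
$p_{a*}(\gamma_j)=\delta_j^{\mu_j}$. Moreover $V_{a'}\subset N_a$ for
$a'\neq a$.
\item[b)] For $j\in J_0$ the set $S_j$ has at most two elements, and only
one if $C_j$ is positive.
\item[c)] $[V,V]=[V_1,V_1]\cdots[V_r,V_r]$, and
$[V_a,V_a]\cap N_a=\{1\}$ for $a\geq1$.
\end{itemize}
\end{Lemma}

{\sc Proof.} a) Over the complement $B^0$ of a finite subset of $p_a(U)$,
the map $p_a|_U$ is a fibre bundle $U^0\to B^0$ with connected fibre $F$.
The group $\Pi$ is obtained from $\pi_1(U^0)$ by killing the meridians of
the components of $U\setminus U^0$. The meridian of a component of
multiplicity $l$ over $b$ maps to the $l$-th power of a loop around $b$.
This gives the usual exact sequence $\pi_1(F)\to\Pi\to\Pi_a\to1$.

The inverse images of small discs around $b_j$ form a basis of
neighbourhoods of $C_j$. So $H_j$ is the image of the fundamental group
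of the part of $U^0$ lying over a small punctured disc. This gives the
assertions on $H_j$ and $\gamma_j$.

Suppose that $C_i$ is contained in a fibre of $p_a$. By (H) its class is
proportional to that of the fibre, so it meets no other component of the
fibre. By connectedness, $i\in J_a$. Hence for $i\notin J_a$ the divisor
$C_i$ dominates $B_a$. A small meridian of $C_i$ at a general point then
projects into a disc of $B^0$, so $\gamma_i\in N_a$.

b) This follows from (\ref{cosets}) and Thm.~\ref{lef}.

c) Let $j\in J_0$. By Thm.~\ref{lef}, $H_j$ is normal. If $H_j\neq\Pi$,
then $C_j$ meets every other $C_i$, so $H_j$ contains a meridian of each
of them. In both cases $V\subset H_j$. Thus $\gamma_j$ and its conjugates
centralize $V$, and $V_0$ is central in $V$.

For $a\geq1$, the normal subgroup $N_a$ lies in $H_j$ for all $j\in J_a$,
so it centralizes $V_a$. By a), the groups $V_0,\dots,V_r$ commute with
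one another. This gives the formula for $[V,V]$. It also shows that $V_a$
is a central extension of $W_a$ by $V_a\cap N_a$. By Kurosh's theorem
$W_a$ is a free product of cyclic groups, so $H_2(W_a,\Z)=0$. The exact
sequence $H_2(W_a,\Z)\to V_a\cap N_a\to V_a/[V_a,V_a]$ completes the
proof.\qed

From now on we use the labelling
\begin{equation}\label{label}
I=\Bigl(\bigsqcup_{j\in J_0}S_j\Bigr)\sqcup J_1\sqcup\dots\sqcup J_r,
\end{equation}
which is finite by Lemma \ref{comm}, b). The kernel of
$\sigma_*:\Pi\to\pi_1(P_I)$ lies in $[\Pi,V]$ by Lemma \ref{torus}, and
$p_{a*}(V)=W_a$. So $p_a$ induces a homomorphism
$\lambda_a:\pi_1(P_I)\to\bar\Pi_a$.

This map has a direct description. The orbifold divisors $b_j/\mu_j$,
$j\in J_a$, define a torus bundle over the orbifold curve
$p_a(U)\cup\{b_j\}_{j\in J_a}$. Its orbifold fundamental group is
$\bar\Pi_a$, as in Lemma \ref{torus}. Since $b_j/\mu_j$ pulls back to
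$D_j$, the bundle $P_I$ maps to this bundle outside a subset of
codimension at least $2$. The induced map on fundamental groups is
$\lambda_a$.

\begin{Theorem}\label{compl}
If $D$ has no negative components, then $(\sigma_*,p_{1*},\dots,p_{r*})$
is an isomorphism of $\pi_1(X\setminus D)$ onto the fibre product
$$\Bigl\{(x,y_1,\dots,y_r)\in\pi_1(P_I)\times\prod_{a=1}^r\Pi_a\;:\;
\lambda_a(x)=y_a\mbox{ in }\bar\Pi_a\mbox{ for all }a\Bigr\}.$$
In particular, $\pi_1(X\setminus D)\cong\pi_1(P_I)$ if no $C_j$ is a fibre.
\end{Theorem}

{\sc Proof.} The image lies in the fibre product and projects onto
$\pi_1(P_I)$. For $j\in J_a$, $a\geq1$, the element $e_j$ is central in
$\pi_1(P_I)$. So $[\Pi,V_a]$ maps trivially to $\pi_1(P_I)$. It also maps
trivially to $\Pi_{a'}$ for $a'\neq a$, and it maps onto $[\Pi_a,W_a]$ in
$\Pi_a$. This proves surjectivity.

Let $v$ be in the kernel. Then $v\in V$, and we represent its class in
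(\ref{Vab}) by a finite sum $\sum x_ss$. Since $\sigma_*(v)=1$, we may
change this sum by an element of $\im\rho$ so that its image in $\Z[I]$
is zero. This means that $x_s=0$ for $s\in S_j$, $j\in J_0$, and that
$\sum_{s\in S_j}x_s=0$ for all $j$.

Fix $a\geq1$. Let $B'$ be the connected Riemann surface underlying the
orbifold covering of $p_a(U)$ with group $W_a$. Its punctures over $b_j$
correspond to $W_a\backslash\Pi_a/\langle\delta_j\rangle$. By Lemma
\ref{comm}, a) and (\ref{cosets}), this set is $S_j$. Let $l_s$ be a small
positive loop around the puncture $s$. The map $V\to W_a\to H_1(B',\Z)$
sends a meridian of $s\in S_j$ to $n_sl_s$, with $n_s>0$, if $j\in J_a$,
and to $0$ otherwise. As $p_{a*}(v)=1$, we obtain
$$\sum_{j\in J_a}\sum_{s\in S_j}x_sn_sl_s=0\quad\mbox{in }H_1(B',\Z).$$
Intersecting with proper arcs joining two punctures, we see that the
numbers $x_sn_s$ in this sum are all equal. The $x_s$ add up to zero, so
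they all vanish.

Hence $v\in[V,V]$. By Lemma \ref{comm}, c) we can write $v=v_1\cdots v_r$
with $v_a\in[V_a,V_a]$. Then $p_{a*}(v_a)=p_{a*}(v)=1$, and the same lemma
gives $v_a=1$.\qed

\section{Computing $\pi_1(Y)$ and the kernel of $\pi_1(Y)\to\pi_1(X)$.}

We return to a compact $X$, with the notation of the previous section and
the labelling (\ref{label}). All the fibres of $p_a$ have the same
positive volume for the pull-back of a K\"ahler form of $X$. So none of
them consists of exceptional divisors only, and
$B_a=p_a(U)\cup\{b_j\}_{j\in J_a}$. We give $B_a$ the weights
$$w(b_j)=m_j\mu_j\quad(j\in J_a),\qquad w(b)=\mu(b)\quad(b\in p_a(U)).$$
Let $\Theta_a$ be the resulting orbifold fundamental group and $\bar W_a$
the image of $W_a$ in $\Theta_a$.

\begin{Theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension at least $2$. Let
$f:Y\to X$ be a totally ramified abelian cover, with $Y$ normal, whose
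branch divisor has no negative components. Let $Y^0$ be the smooth locus
of $Y$. Then:
\begin{itemize}
\item[a)] $\pi_1(Y^0)$ is the quotient of the group
$$\Bigl\{(x,y_1,\dots,y_r)\in\pi_1(Q_I)\times\prod_{a=1}^r\Pi_a\;:\;
\lambda_a(x)=y_a\mbox{ in }\bar\Pi_a\mbox{ for all }a\Bigr\}$$
by the subgroup generated by the elements $(m_ie_i,1,\dots,1)$, for
$i\in I$ lying over $J_0$, and
$(m_je_j,1,\dots,y\delta_j^{m_j\mu_j}y^{-1},\dots,1)$, for $a\geq1$,
$j\in J_a$ and $y\in\Pi_a$.

\item[b)] If no $C_j$ is a fibre, there is an extension
$$0\longrightarrow K_I\longrightarrow\pi_1(Y^0)
\stackrel{f_*}{\longrightarrow}\pi_1(X)\longrightarrow1$$
whose class is the image of $\kappa_I$. Each $\tilde D_j$ has at most two
components, and $\pi_1(X)$ acts on $K_I$ by permuting them. If all the
$\tilde D_j$ are irreducible, for instance if all the $C_j$ are positive,
this is the central extension ${\cal E}_0$ determined by (\ref{kappa}).

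\item[c)] In general, the kernel of $f_*:\pi_1(Y^0)\to\pi_1(X)$ is a
central extension of a subgroup of finite index of
$\bar W_1\times\dots\times\bar W_r$ by a finitely generated abelian group.
It is finite if and only if, for every $a=1,\dots,r$,
\begin{equation}\label{spher}
B_a\cong\PP^1\qquad\mbox{and}\qquad
\sum_{b\in B_a}\Bigl(1-\frac1{w(b)}\Bigr)<2.
\end{equation}
\end{itemize}
\end{Theorem}

{\sc Proof.} a) The isomorphism of Thm.~\ref{compl} takes
$\ker(\Pi\to G)=\sigma_*^{-1}(\pi_1(Q_I))$ to the displayed group. It
takes the conjugates of the $\gamma_j^{m_j}$ to the listed elements. Now
apply (\ref{piY}).

b) Here $r=0$, so $\sigma_*$ is injective by Thm.~\ref{compl}. The
assertions follow from Prop.~\ref{quot} and Lemma \ref{comm}, b).

c) By (\ref{piY}), $\ker f_*$ has finite index in $V/{\cal N}$. By
Thm.~\ref{compl}, $V$ embeds in $(\Z[I]/\im\rho_I)\times\prod W_a$, and by
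Lemma \ref{comm}, a) it projects onto $\prod W_a$. The image of ${\cal N}$
in $\prod W_a$ is the product of the kernels of the maps
$\Pi_a\to\Theta_a$. Hence $V/{\cal N}$ is a central extension of
$\prod\bar W_a$ by a finitely generated abelian group. This proves the
first assertion.

Condition (\ref{spher}) holds exactly when $\Theta_a$ is finite. Suppose
that it holds for all $a$. Then $V/{\cal N}$ is finitely generated and its
centre has finite index. By Schur's theorem its commutator subgroup is
finite. Its abelianization is generated by elements of finite order, so
$V/{\cal N}$ is finite.

If (\ref{spher}) fails for some $a$, then $\Theta_a$ is a cocompact
discrete group of orientation-preserving isometries of the Euclidean or
hyperbolic plane. Such a group has no non-trivial finite normal subgroup.
The normal subgroup $\bar W_a$ contains the rotation $\delta_j^{\mu_j}$,
of order $m_j\geq2$. So it is infinite, and so is $\ker f_*$.\qed

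\begin{Remark}
The extension in Thm.~\ref{main}, b) need not be central, and the index
$2$ occurs in Thm.~\ref{lef}.

{\rm Let $q:B'\to B$ be an unramified double cover of a curve of genus at
least $2$, with involution $\iota$. Choose $M\in{\rm Pic}^0(B')$ such that
$M\otimes\iota^*M^{-1}$ has infinite order, and put $X=\PP(q_*M)$. Its
double cover $\PP(M\oplus\iota^*M)$ has two disjoint homologous sections
that are not fibres (cf.\ \cite{To}). The involution exchanges them. Their
image is a smooth curve $D_1$ with $D_1^2=0$, whose normal bundle has
infinite order. So $D_1$ is not a fibre, and $\tilde D_1$ has two
components.

Take $L$ sufficiently ample and $D_2,D_3$ general in $|D_1+3L|$. Extract
cube roots of rational functions with divisors $D_1-D_3+3L$ and
$D_2-D_3$. This gives a smooth cover with $G=(\Z/3\Z)^2$ and $g_1=(1,0)$,
$g_2=(0,1)$, $g_3=(-1,-1)$. The group $\pi_2(X)$ is generated by a line of
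the ruling, so
$$K_I=\{(x',x'',y,y)\in(\Z/3\Z)^4:x'+x''=y\}/\langle(1,1,2,2)\rangle.$$
The function $x'-x''$ identifies $K_I$ with $\Z/3\Z$, and the elements of
$\pi_1(B)\setminus\pi_1(B')$ act on it by $-1$. All three components are
nef, yet the formula of \cite{PT} would give $K_0=0$.}
\end{Remark}

\begin{Remark}
The central subgroup in Thm.~\ref{main}, c) can be infinite.

{\rm Let $X$ be the plane blown up at five general points, with line class
$L$ and exceptional curves $E_i$. Consider the conic bundles with fibres
$F_1=L-E_1$, $F_2=-K_X-F_1$, $F_3=L-E_2$, $F_4=-K_X-F_3$. Pull back by
each of them an elliptic double cover of $\PP^1$ with general branch
points. The fibre product $Y$ is a smooth $(\Z/2\Z)^4$-cover of $X$.

Let $M_a$ be the group generated by four involutions whose product $z_a$
is central. Its subgroup $M_a^+$ of even words is generated by the central
element $z_a$ and two elements $x_a,y_a$, with the relation
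$[x_a,y_a]=z_a^2$. By Thm.~\ref{main}, $\pi_1(Y)$ is the quotient of
$\prod M_a^+$ by the elements $\prod z_a^{\alpha\cdot F_a}$,
$\alpha\in H_2(X,\Z)$. The vectors $(\alpha\cdot F_a)_a$ fill the lattice
$t_1+t_2=t_3+t_4$, as one sees by taking $\alpha=E_1,E_2,E_3$. So
$\pi_1(Y)$ is a lattice in the Heisenberg group of dimension $9$. Such
lattices were first realized as K\"ahler groups in \cite{Cam2} and
\cite{CaTo}.}
\end{Remark}

\begin{Remark}\label{sharp}
Thm.~\ref{main} fails for components of self-intersection $-1$. Without a
hypothesis on $D$, the group $\pi_1(Y)$ is not determined by the topology
of $X$, the group $G$, the $g_j$ and the Chern classes of the $D_j$ and
the $L_\chi$.

{\rm Hirzebruch \cite{Hi} showed that a smooth $(\Z/5\Z)^5$-cover of the
del Pezzo surface of degree $5$, branched on its ten $(-1)$-curves, is a
compact quotient of the ball. No branch component is a fibre, and
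$\ker f_*$ is infinite.

For the second assertion take two plane sextics with six cusps. For the
first, the cusps lie on a conic, and the six-fold cyclic plane is
irregular \cite{Za}. For the second, the complement has fundamental group
$\Z/6\Z$ \cite{Ok}. Let $X'$, $X''$ be the minimal log resolutions. The
obvious isometry $H^2(X',\Z)\cong H^2(X'',\Z)$ matches the components of
the total transforms, and by Freedman's theorem it comes from a
homeomorphism.

Add to each total transform general very ample curves $A_1,\dots,A_l$,
with matching classes, any $l-2$ of which generate the Picard group. Let
$Y'$, $Y''$ be the covers with group
$G=H_1(U,\Z/6\Z)=(\Z/6\Z)^k/\im\rho_0$. By the choice of the $A_i$, any
two of the $g_j$ generate a subgroup $(\Z/6\Z)^2$, so both covers are
smooth. They have the same $G$, $g_j$ and $[D_j]$. They also have the same
$c_1(L_\chi)$, since $H^2$ has no torsion.

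The surface $Y'$ dominates an irregular surface, so $\pi_1(Y')$ is
infinite. On $X''$ the meridians of the $A_i$ are central by
Thm.~\ref{lef}. So $\Pi$ is a central extension of a cyclic group, hence
abelian. Then $\Pi/{\cal N}=G$, and $Y''$ is simply connected by
(\ref{piY}).

For an arbitrary smooth abelian cover, two of our results remain
available. Prop.~\ref{quot} computes the quotient ${\cal E}_0$ of
$\pi_1(Y)$. Moreover, if $E$ is the sum of the components that violate
(\ref{hyp}), then Thm.~\ref{compl} applies to $X\setminus E$. It expresses
$\Pi$, and so $\pi_1(Y)$, in terms of a torus bundle over $X\setminus E$
and of orbifold groups of curves.}
\end{Remark}

\end{document}
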